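# Pair-excitation kernel in trapped Bose gas: A convex view

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the existence theorem of Grillakis, Margetis and Sorokanich for the pair-excitation kernel $k$ of a trapped Bose gas. The theorem states that, under a gap condition, a trace functional attains its minimum at a solution of an operator Riccati equation. We show that this functional is convex in $k$: it is the sum of a linear term and a nonnegative barrier. A minimizer then exists by weak compactness, and a rank-one variation gives the Riccati equation. Convexity also yields uniqueness. As a complement, we recover the spectral theorem of the same authors by an explicit similarity transformation.

## 1 Introduction

In a Bose–Einstein condensate, collisions drive atoms out of the macroscopic state $\phi$ two at a time. Wu [2] described this process by a symmetric kernel $k(x,y)$, which obeys a quadratic equation of Riccati type. Grillakis, Margetis and Sorokanich [1] based a theory of excitations in a trap on this equation. Their main theorem, [1, Theorem 1], produces $k$ as a minimizer of a functional $\mathcal E$.

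Our aim is to prove that theorem by elementary convex analysis. The results are as follows.

- We write $\mathcal E$ as a linear term plus a convex barrier (Lemma 1).
- We deduce the full existence theorem, including the Lagrange multiplier (Theorem 1).
- We show that the minimizer is the only solution in the domain of $\mathcal E$ (Corollary 1).
- We show that the non-Hermitian Hamiltonian of [1] is similar to its diagonal part (Theorem 2).

No result of [1] is used in the proofs.

### 1.1 Motivation: Why a convex view?

For a single mode with real amplitude $z\in(-1,1)$, the functional is

$$
\frac{hz^2+fz}{1-z^2}=fz+\frac{h+f}{2}\,g(z)+\frac{h-f}{2}\,g(-z),\qquad g(z):=\frac{z^2}{1-z}. \tag{1}
$$

If $h>|f|$, the right side is convex and blows up at $z=\pm1$.

This identity carries over to kernels if $k$ acts *antilinearly*, by $u\mapsto k\bar u$. The eigenvalues of this map come in pairs $\pm z$, which account for the last two terms of (1). Since $g$ is operator convex, it does not matter that $h$, $f$ and $k$ fail to commute.

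### 1.2 On related past works

The functional, the gap condition and the theorem are due to [1]. The proof there expands $k=\sum_j z_je_j(x)e_j(y)$ and optimizes each $z_j$. It then selects the $e_j$ through an infinite sequence of nonlinear maximization problems. Only the first of these is written out, and a further argument would be needed to show that the successive choices optimize the whole sum. We use the same expansion to evaluate $\mathcal E$, but never optimize over bases. Sorokanich [3] extends the variational method to a coupled system for $(\phi,k)$ at small coupling. Fixed-point methods for Riccati equations, as in [4], need a smallness condition that is not assumed here.

Another route to $k$ is to diagonalize the Bogoliubov Hamiltonian; see Grech and Seiringer [5], Nam, Napiórkowski and Solovej [6], and Dereziński [7]. The last two works cover much more singular Hamiltonians than ours. On this route one builds the transformation from square roots of products of unbounded operators. One then proves Hilbert–Schmidt and kinetic-energy bounds, and finally translates the ground state into a kernel. In our proof, all the required bounds come from the inequality $\mathcal E(k)\le\mathcal E(0)$.

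Several ingredients are classical. Expansion (7) is Takagi's factorization. Formula (12) is the usual proof that the matrix-fractional function is convex; cf. [9]. The stationarity condition in Step 2 is a Cayley-transformed version of a standard diagonalization condition; see, e.g., [8, Eq. (3.32)]. It is also well known that the Bogoliubov energy is linear in the one-particle density matrices [6], which depend nonlinearly on $k$. We have not found the convexity in $k$ itself in the literature.

### 1.3 Notation and terminology

- We write $\langle u,v\rangle=\int\bar uv$ and $(u,v)=\operatorname{Re}\langle u,v\rangle$. The $L^2$-norm is $\|\cdot\|_2$ and the operator norm is $\|\cdot\|_{\rm op}$.
- For a kernel $b$, we set $b(x,v)=\int b(x,y)v(y)\,dy$ and $b(u,v)=\int u(x)b(x,v)\,dx$. The symbols $\circ$, $b^T$ and $\delta$ denote composition, transpose and the identity kernel.
- The space $\mathfrak h^1_V$ consists of the $u\in H^1(\mathbb R^3)$ with $\int V|u|^2<\infty$. The space $\mathfrak h^1_V(\mathbb R^6)$ is defined likewise, with weight $V(x)+V(y)$.
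- We set $X=\{u\in L^2(\mathbb R^3):\langle\phi,u\rangle=0\}$ and $\phi^\perp=X\cap\mathfrak h^1_V$.
- We set $\mathcal S=\{k\in L^2(\mathbb R^6):k^T=k,\ k(x,\bar\phi)=0\}$.

### 1.4 Paper organization

Section 2 sets up the problem. The proof of the existence theorem occupies Sects. 3.1 and 3.2. Uniqueness (Sect. 3.3) and the spectrum (Sect. 4) are complements, on which that proof does not depend. Section 5 contains closing remarks.

## 2 Model, main result, and methodology

The setting is that of [1]. The trap $V\ge0$ is such that $-\Delta+V$, with form domain $\mathfrak h^1_V$, has discrete spectrum. The interaction $\upsilon$ is real, even and bounded. The condensate $\phi\in\mathfrak h^1_V$ is any normalized solution of

$$
\mathbb H_{\rm H}\phi=\mu\phi,\qquad \mathbb H_{\rm H}=-\Delta+V+N\upsilon*|\phi|^2 .
$$

It need not be real, and it need not minimize the Hartree energy. Put

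$$
\gamma(x,y)=\phi(x)\upsilon(x-y)\overline{\phi(y)},\qquad f_\phi(x,y)=N\phi(x)\upsilon(x-y)\phi(y),\qquad h=\mathbb H_{\rm H}-\mu+N\gamma .
$$

Thus $h$ is a bounded self-adjoint perturbation of $-\Delta+V$. We read $h(\bar u,v)$ as its sesquilinear form. We write $h[u]=h(\bar u,u)$, with $h[u]=+\infty$ if $u\notin\mathfrak h^1_V$. The gap condition is that, for some $c>0$,

$$
h[u]-|f_\phi(\bar u,\bar u)|\ge c\|u\|_2^2\qquad\text{for all }u\in\phi^\perp. \tag{2}
$$

The functional and its domain are

$$
\begin{gathered}
\mathcal E(k)=\operatorname{tr}\Big\{(\delta-\bar k\circ k)^{-1}\circ\Big(\bar k\circ h\circ k+\tfrac12\bar k\circ f_\phi+\tfrac12\overline{f_\phi}\circ k\Big)\Big\},\\
\operatorname{dom}(\mathcal E)_\perp=\{k\in\mathcal S\cap\mathfrak h^1_V(\mathbb R^6):\|k\|_{\rm op}<1\}.
\end{gathered} \tag{3}
$$

Here $\bar k\circ h\circ k$ is the trace-class operator with quadratic form $u\mapsto h[k(\cdot,u)]$. The Riccati equation reads

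$$
h\circ k+k\circ h^T+f_\phi+k\circ\overline{f_\phi}\circ k=\tfrac1{\sqrt2}\{\lambda(x)\phi(y)+\phi(x)\lambda(y)\}. \tag{4}
$$

To each $k\in\mathcal S$ we attach the antilinear map

$$Ku:=k(\cdot,\bar u).$$

Testing the left side of (4) against $\overline{p(x)r(y)}$ gives

$$
\operatorname{Ric}(p,r):=h(\bar p,Kr)+h(\bar r,Kp)+f_\phi(\bar p,\bar r)+\overline{f_\phi}(Kp,Kr). \tag{5}
$$

This form is symmetric, and antilinear in each argument. We call $k\in\operatorname{dom}(\mathcal E)_\perp$ a *weak solution* if

$$
\operatorname{Ric}(p,r)=\tfrac1{\sqrt2}\{\langle p,\lambda\rangle\langle r,\phi\rangle+\langle p,\phi\rangle\langle r,\lambda\rangle\}\qquad\text{for all }p,r\in\mathfrak h^1_V. \tag{6}
$$

This implies the weak formulation of [1], in which the test functions are orthogonal to the condensate.

The main result is that, under (2), $\mathcal E$ has a minimizer and that this minimizer satisfies (6). The method is to regard $X$ as a *real* Hilbert space with inner product $(\cdot,\cdot)$, on which $K$ is self-adjoint.

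## 3 Existence theory for operator Riccati equation: Convex approach

Throughout, we assume (2) and $f_\phi\in L^2(\mathbb R^6)$.

### 3.1 Functional $\mathcal E$ and a useful lemma

Let $k\in\mathcal S$. Since $\langle v,Ku\rangle=k(\bar v,\bar u)=\langle u,Kv\rangle$, the map $K$ is a compact self-adjoint operator on the real space $X$, with norm $\|k\|_{\rm op}$. Let $z_j$ be its positive eigenvalues, with orthonormal eigenvectors $e_j$. Because $Ki=-iK$, its negative eigenvalues are the $-z_j$, with eigenvectors $ie_j$. Hence the $e_j$ are also orthonormal over $\mathbb C$, and

$$
k(x,y)=\sum_j z_je_j(x)e_j(y). \tag{7}
$$

Next, define the bounded self-adjoint operator $F$ on $X$ by $(v,Fu)=\operatorname{Re}f_\phi(\bar v,\bar u)$, and set

$$
a[u]:=h[u]+(u,Fu),\qquad\text{so that}\qquad a[iu]=h[u]-(u,Fu). \tag{8}
$$

By (2), $a[u]\ge c\|u\|_2^2$. The form $a$ is closed, and its domain $\phi^\perp$ is dense and compactly embedded in $X$. Its operator $A$ therefore has an orthonormal eigenbasis $\{b_n\}$ in the real space $X$. With $w_n=A^{1/2}b_n$, we have

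$$
a[u]=\sum_n(w_n,u)^2\qquad\text{for all }u\in X, \tag{9}
$$

both sides being infinite when $u\notin\phi^\perp$.

**Definition 1.** For $k\in\mathcal S$ with $\|k\|_{\rm op}<1$, the *barrier* is

$$
\mathcal B(k):=\frac12\sum_n\big(w_n,g(K)w_n\big)\in[0,\infty],\qquad g(K)=K^2(1-K)^{-1}=(1-K)^{-1}-1-K .
$$

**Lemma 1.**

1. *$\mathcal B(k)\ge c\sum_j z_j^2/(1-z_j^2)$.*
2. *$\mathcal B(k)$ is finite if and only if $k\in\operatorname{dom}(\mathcal E)_\perp$. In that case*
$$\mathcal E(k)=\operatorname{Re}\langle k,f_\phi\rangle+\mathcal B(k). \tag{10}$$
3. *$\mathcal B$ is convex, and lower semicontinuous for the weak topology of $L^2(\mathbb R^6)$.*

*Proof.* Expand $g(K)\ge0$ in the eigenvectors $e_j,ie_j$, and sum over $n$ by (9). This gives

$$
\mathcal B(k)=\frac12\sum_j\big\{g(z_j)\,a[e_j]+g(-z_j)\,a[ie_j]\big\}. \tag{11}
$$

Part 1 follows from $a[e_j],a[ie_j]\ge c$.

The numbers $g(\pm z_j)/z_j^2$ lie between $1/2$ and $(1-\|k\|_{\rm op})^{-1}$. By (8) and (11), $\mathcal B(k)$ is therefore finite exactly when $\sum_jz_j^2h[e_j]$ is finite. By (7), Parseval's identity in $y$, and the symmetry of $k$, this means that $k\in\mathfrak h^1_V(\mathbb R^6)$.

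For such $k$, compute the trace (3) in an orthonormal basis containing the $\bar e_j$. The operator $k$ sends $\bar e_j$ to $z_je_j$ and annihilates the other basis vectors. Hence

$$
\mathcal E(k)=\sum_j\frac{z_j^2\,h[e_j]+z_j(e_j,Fe_j)}{1-z_j^2},\qquad\text{while}\qquad \operatorname{Re}\langle k,f_\phi\rangle=\sum_jz_j(e_j,Fe_j).
$$

Applying (1) to each term and comparing with (11), we obtain (10).

Finally, since $1-K$ is positive and invertible, completing the square gives

$$
\big(w,g(K)w\big)=\max_{u\in X}\big\{2(Kw,u)-(u,(1-K)u)\big\}. \tag{12}
$$

For fixed $w$ and $u$, the expression in braces is a weakly continuous real-affine function of $k$. So each term of $\mathcal B$ is convex and weakly lower semicontinuous. The terms are nonnegative, so their sum has the same properties. $\square$

### 3.2 Existence theorem and proof

**Theorem 1** ([1, Theorem 1]). *Assume (2), and let $f_\phi$ be Hilbert–Schmidt. Then $\mathcal E$ attains its minimum on $\operatorname{dom}(\mathcal E)_\perp$. Any minimizer $k$ is a weak solution of (4), with*

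$$
\lambda(x)=\sqrt2\,\Big\{N(k\circ\gamma^T)(x,\bar\phi)+f_\phi(x,\bar\phi)-\tfrac12f_\phi(\bar\phi,\bar\phi)\,\phi(x)\Big\}. \tag{13}
$$

**Remark 1.** The statement in [1] prints $k\circ\gamma$ in place of $Nk\circ\gamma^T$. This is a misprint: equation (4) determines $\lambda$, and the formula in [1, Sect. 3.3] agrees with (13).

*Proof.* **Step 1: The minimum is attained.** Since $\mathcal E(0)=0$, it suffices to consider kernels with $\mathcal E(k)\le0$. For these, Lemma 1 gives

$$
c\|k\|_2^2\le c\sum_j\frac{z_j^2}{1-z_j^2}\le\mathcal B(k)\le\|f_\phi\|_2\|k\|_2 .
$$

With $M=\|f_\phi\|_2/c$, it follows that

$$
\|k\|_2\le M,\qquad \mathcal B(k)\le cM^2,\qquad \|k\|_{\rm op}\le\frac{M}{\sqrt{1+M^2}}<1 .
$$

A minimizing sequence thus has a subsequence that converges weakly to some $k\in\mathcal S$. The bound on the operator norm passes to the weak limit. By part 3 of Lemma 1, $\mathcal B(k)$ is at most the lower limit of $\mathcal B$ along the subsequence. By part 2, $k$ lies in $\operatorname{dom}(\mathcal E)_\perp$ and minimizes $\mathcal E$.

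**Step 2: The equation on $\phi^\perp$.** Let $k$ be a minimizer. Since $k\in\mathfrak h^1_V(\mathbb R^6)$, the operator $K$ maps $X$ into $\phi^\perp$. Fix $p\in\phi^\perp$ and put $q=(1-K^2)p\in\phi^\perp$.

We vary $k$ in the direction $\ell(x,y)=q(x)q(y)$, whose antilinear map is

$$Lu=(q,u)\,q-(iq,u)\,iq.$$

For small real $t$, the kernel $k+t\ell$ lies in $\operatorname{dom}(\mathcal E)_\perp$. Write $R_t=(1-K-tL)^{-1}$ and $R=R_0$. The resolvent identity gives

$$
g(K+tL)-g(K)=t\,(RLR-L)+t^2\,RLR_tLR . \tag{14}
$$

By the choice of $q$, the vectors $Rq=p+Kp$ and $R(iq)=i(p-Kp)$ lie in $\phi^\perp$. Hence, by (9),

$$\sum_n\|LRw_n\|_2^2=\|q\|_2^2\,\big\{a[Rq]+a[R(iq)]\big\}<\infty,$$

and the last term of (14) contributes $O(t^2)$ to $\mathcal B$. Using (10) and (9), and then (8), we find

$$
\begin{aligned}
\frac{d}{dt}\mathcal E(k+t\ell)\Big|_{t=0}
&=(q,Fq)+\tfrac12\big\{a[Rq]-a[R(iq)]-a[q]+a[iq]\big\}\\
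&=\tfrac12\big\{a[p+Kp]-a[i(p-Kp)]\big\}\\
&=2\operatorname{Re}h(\bar p,Kp)+(p,Fp)+(Kp,FKp)\\
&=\operatorname{Re}\operatorname{Ric}(p,p).
\end{aligned} \tag{15}
$$

This derivative vanishes at a minimizer. Replacing $p$ by $e^{i\pi/4}p$ shows that $\operatorname{Im}\operatorname{Ric}(p,p)=0$ as well. By polarization, $\operatorname{Ric}=0$ on $\phi^\perp\times\phi^\perp$.

**Step 3: The multiplier.** Both sides of (6) are symmetric, are antilinear in each argument, and vanish on $\phi^\perp\times\phi^\perp$. So it suffices to check (6) for $r=\phi$. Since $K\phi=0$ and $h\phi=N\gamma\phi$, definition (5) gives

$$
\operatorname{Ric}(p,\phi)=\langle p,\rho\rangle,\qquad \rho:=Kh\phi+f_\phi(\cdot,\bar\phi)=N(k\circ\gamma^T)(\cdot,\bar\phi)+f_\phi(\cdot,\bar\phi).
$$

Thus (6) reduces to $\lambda+\langle\phi,\lambda\rangle\phi=\sqrt2\,\rho$. As $\langle\phi,\rho\rangle=f_\phi(\bar\phi,\bar\phi)$, the unique solution is (13). $\square$

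**Remark 2.** Discreteness of the spectrum was used only to obtain (9), and it can be dropped. Take an orthonormal basis $\{b_n\}$ whose span is a core for $A^{1/2}$, and again put $w_n=A^{1/2}b_n$. For $u\in\phi^\perp$, (9) is Parseval's identity. Conversely, if the sum in (9) is finite, then $b\mapsto(A^{1/2}b,u)$ is $L^2$-bounded on that core, so $u\in\phi^\perp$.

### 3.3 On the uniqueness of the solution for $k$

Uniqueness under the restriction $\|k\|_{\rm op}<1$ is asserted in [1, Sect. 4.3]. Convexity gives it in quantitative form.

**Corollary 1.** *Let $k,k'\in\operatorname{dom}(\mathcal E)_\perp$, and let $k$ be a weak solution of (4). Then*

$$
\mathcal E(k')-\mathcal E(k)\ge\frac c8\,\|k'-k\|_2^2 .
$$

*In particular, $\operatorname{dom}(\mathcal E)_\perp$ contains exactly one weak solution and exactly one minimizer.*

*Proof.* For $\ell\in\mathcal S\cap\mathfrak h^1_V(\mathbb R^6)$, let $L$ be its antilinear map and write $\ell=\sum_j\zeta_jq_j(x)q_j(y)$ as in (7). This series converges in the norm given by

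$$
\|\ell\|_*^2:=\sum_n\|Lw_n\|_2^2=2\sum_j\zeta_j^2h[q_j]\ge2c\|\ell\|_{\rm op}^2 .
$$

Consider the real-linear functional

$$
\Lambda(\ell):=\operatorname{Re}\langle\ell,f_\phi\rangle+\frac12\sum_n\big(w_n,(RLR-L)w_n\big).
$$

Since $R=1+RK$, the $n$-th summand equals $2(RKw_n,Lw_n)+(RKw_n,LRKw_n)$. As $\|k\|_*<\infty$, the functional $\Lambda$ is continuous for $\|\cdot\|_*$.

The operator $1-K^2$ maps $\phi^\perp$ onto itself, because it is invertible on $X$ and $KX\subset\phi^\perp$. Computation (15) therefore shows that $\Lambda$ vanishes on each $q_j(x)q_j(y)$. Hence $\Lambda=0$.

Now take $\ell=k'-k$ and $t=1$ in (14). Since $R,R_1\ge\frac12$,

$$
\mathcal E(k')-\mathcal E(k)=\frac12\sum_n(LRw_n,R_1LRw_n)\ge\frac14\sum_j\zeta_j^2\big\{a[Rq_j]+a[R(iq_j)]\big\}\ge\frac c8\|\ell\|_2^2 .\qquad\square
$$

## 4 Spectrum and eigenvectors of reduced Hamiltonian

We now recover [1, Theorem 2]. Let $k$ be the minimizer, and let $h_\perp$ be the self-adjoint operator on $X$ defined by the form $h$ on $\phi^\perp$. The compression of $h+k\circ\overline{f_\phi}$ to $X$ is the complex-linear operator $h_{\rm ph}=h_\perp+KF$. Extend $h_\perp$ and $h_{\rm ph}$ by zero on $\mathbb C\phi$.

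On $\mathbb F_N=L^2_s(\mathbb R^{3N})$, define

$$
\mathcal H_0=\sum_{j=1}^N(h_{\rm ph})_j,\qquad
\mathcal V(m)=\frac1N\sum_{j\ne l}\big(|\phi\otimes\phi\rangle\langle m|\big)_{jl}\quad(m\in\mathcal S).
$$

Subscripts indicate the variables acted on, and $\mathcal H_0$ has the domain of the self-adjoint operator $\sum_j(h_\perp)_j$. In the second-quantized notation of [1],

$$\mathcal H_0=h_{\rm ph}(a_\perp^*,a_\perp),\qquad \mathcal V(m)=N^{-1}(a_\phi^*)^2\,\overline m(a_\perp,a_\perp).$$

The reduced Hamiltonian is $\mathcal H_{\rm ph}=\mathcal H_0+\mathcal V(f_\perp)$, where $f_\perp$ is the orthogonal projection of $f_\phi$ onto $\mathcal S$.

**Theorem 2.** *There is $m\in\mathcal S$ such that $\mathcal H_{\rm ph}=e^{\mathcal V(m)}\mathcal H_0e^{-\mathcal V(m)}$ on $\mathbb F_N$. Hence the two operators have the same spectrum, and $\Omega\mapsto e^{\mathcal V(m)}\Omega$ is a bijection between their eigenspaces for each eigenvalue.*

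This bijection is the sense in which each eigenvector of $\mathcal H_0$ has a unique partner, since eigenvalues may be degenerate. The one-particle similarity in Step 1 below comes from [1, Sect. 5.2]. A second conjugation by de-excitation operators, as in Step 2, is familiar from the extended coupled cluster method [10].

*Proof.* **Step 1.** Let $a(\cdot,\cdot)$ be the real bilinear form associated with $a$. For $p,u\in\phi^\perp$, the equation $\operatorname{Re}\operatorname{Ric}(p,u)=0$ can be rearranged as

$$
\operatorname{Re}h\big(\bar p,(1-K)u\big)+\big(p,KF(1-K)u\big)=a\big((1+K)p,u\big).
$$

The operators $1\pm K$ are invertible on $X$ and map $\phi^\perp$ onto itself. It follows that $h_{\rm ph}(1-K)=(1+K)A$, with equality of domains.

Put $S=(1-K^2)^{1/2}$ and $Z=(1+K)^{1/2}(1-K)^{-1/2}$. Then $S^{-1}h_{\rm ph}S=ZAZ$ on $X$. The left side is complex-linear, and the right side is self-adjoint with a positive lower bound.

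**Step 2.** By Step 1, the operator $T=h_{\rm ph}\otimes1+1\otimes h_{\rm ph}$ on $\mathcal S$ is similar, through $S\otimes S$, to a self-adjoint operator with a positive lower bound. So there is $m\in\mathcal S$ with $T^*m=f_\perp$. This equation and $h_{\rm ph}\phi=0$ show that $\mathcal V(m)$ preserves the domain of $\mathcal H_0$, and that

$$[\mathcal V(m),\mathcal H_0]=\mathcal V(f_\perp).$$

The bounded operators $\mathcal V(m)$ and $\mathcal V(f_\perp)$ commute, because $a_\phi^*$ and all the $a_\perp$ commute. Also, $\mathcal V(m)$ is nilpotent, because it lowers the number of particles outside the condensate by two. Summing the finite exponential series, we get

$$e^{\mathcal V(m)}\mathcal H_0=\big(\mathcal H_0+\mathcal V(f_\perp)\big)e^{\mathcal V(m)}.\qquad\square$$

## 5 Conclusion

The existence theory for the pair-excitation kernel reduces to identity (10). The gap condition makes the barrier positive. The barrier keeps minimizing sequences away from $\|k\|_{\rm op}=1$, and its convexity gives both existence and uniqueness. It would be interesting to know whether the same decomposition can weaken the small-coupling assumption of [3], where $h$ and $f_\phi$ themselves depend on $k$.
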